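\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Sharp conditions for monotonicity in volatility\\ in a two-dimensional optimal stopping problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a continuous local martingale with stochastic volatility $Y$. We ask when $v(x,y)=\sup_\tau E_{x,y}[f(\tau,X_\tau)]$ increases in $y$. If $Y$ is a Markov chain, we give a sufficient condition on its generator which is strictly weaker than those of Assing, Jacka and Ocejo and of Jacka and Ocejo. It is also necessary for all three-state chains and for two families with any number of states. If $(X,Y)$ is a continuous strong Markov process, we prove monotonicity without any equation or pathwise uniqueness for $Y$, which may vanish and may depend on $X$. Finally, we characterize the continuous gain functions of polynomial growth for which monotonicity holds on finite horizons. For a smooth American pay-off $g$, drift $\mu$ and discount rate $q$, the criterion is that at each point either $g''\ge0$ or $\mu xg'\le qg$.
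\end{abstract}

\noindent\textit{MSC:} Primary 60G40; secondary 91G20.\\
\textit{Keywords:} Optimal stopping, time-change, coupling, stochastic volatility, American option.

\section{Introduction}

Let $J$ be an open interval and $\cS\subseteq\R$ a Borel set. Let $(X,Y)$ be a strong Markov process on $J\times\cS$, with a Borel family of laws $P_{x,y}$, whose first component solves
\begin{equation}\label{sde}
dX=a(X)Y\,dB
\end{equation}
for a Brownian motion $B$. Given a horizon $T\in(0,\infty]$ and a Borel gain function $f$, put
\begin{equation}\label{osp}
v(x,y)=\sup_{0\le\tau\le T}E_{x,y}[f(\tau,X_\tau)].
\end{equation}
Here $\tau$ runs over the finite stopping times of $(\cF_t)$, the usual augmentation of the filtration of $(X,Y)$. We always assume that $\sup_{\tau\le T}E_{x,y}[f^+(\tau,X_\tau)]<\infty$. The words \emph{increasing} and \emph{decreasing} are meant in the weak sense.

Assing, Jacka and Ocejo \cite[Theorems 2.5 and 3.5]{AJO} proved that $v(x,\cdot)$ is increasing when $f(t,x)=e^{-qt}g(x)$ and one need never stop where $g<0$. Their $Y$ is either an independent skip-free chain or an autonomous positive diffusion. In the second case they require $\int_0^\infty Y_t^2\,dt=\infty$ and strong uniqueness for a time-changed system. We improve these theorems in three respects.

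\begin{itemize}
\item \textit{Regime-switching.} Skip-freeness can be replaced by the solvability of a system of linear inequalities (Theorem \ref{chain}). For three states $y_1<y_2<y_3$ with jump rates $q_{ij}$, monotonicity holds in all problems of the above type if and only if
\begin{equation}\label{three}
\frac{q_{13}}{y_1^2}\le\frac{q_{23}}{y_2^2}
\qquad\text{and}\qquad
\frac{q_{21}}{y_2^2-y_1^2}\ge\frac{q_{31}}{y_3^2-y_1^2}.
\end{equation}
Corollary \ref{exact} also settles two families of chains of any size.

\item \textit{Diffusion.} Continuity of paths and a mild nondegeneracy condition suffice (Theorem \ref{diffusion}). The volatility may reach zero, have finite total variance, or be influenced by $X$.

\item \textit{Gain function.} The sign condition on $g$ is replaced by a condition which is necessary and sufficient (Theorems \ref{gain} and \ref{payoff}). It covers assets with linear drift and pay-offs which are neither convex nor monotone.
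\end{itemize}

The closest later results are the following. Jacka and Ocejo \cite[Section 4]{JO} allow any chain for which $(y_i^{-2}q_{ij})$ is stochastically monotone. For three states they need $q_{21}/y_2^2\ge q_{31}/y_3^2$, which is strictly stronger than the second inequality in \eqref{three}. Lamberton and Terenzi \cite{LT}, following Touzi \cite{T}, treat convex pay-offs, and do so in the Heston model without the Feller condition. Ernst and Peskir \cite[Theorem 2]{EP} prove the Gapeev--Shiryaev monotonicity conjecture for sequential testing under a pathwise uniqueness assumption, which Theorem \ref{diffusion} removes. Earlier, for local volatility, Ekstr\"om \cite{E} had obtained monotonicity for pay-offs with $g(cx)\le cg(x)$, $c\ge1$. Our criterion contains both this condition and convexity.

Comparison by time-change and coupling is taken from \cite{AJO,E,H,JT}. We also borrow the conditionally independent coupling of Yamada and Watanabe \cite{YW}, and the transfer of stopping times along causal couplings, for which see \cite{ABZ}. The new idea for chains is to order the two volatilities on a third clock, which in general is neither calendar time nor integrated variance. On the variance clock the slower model then follows the faster one with a delay.

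Sections \ref{s2} and \ref{s3} treat the two classes of models. Section \ref{s4} deals with the gain function and Section \ref{s5} with option prices. Examples are in Section \ref{s6}, and two lemmas are proved in the Appendix.

Two questions are not answered here. We have no exact criterion for a general chain with four or more states. We also do not treat nonlinear or regime-dependent drifts, for which \cite{JO} has results when $g$ is monotone, nor the quickest detection problem of \cite{EP}.

\section{The regime-switching case}\label{s2}

In this section we assume, as in \cite{AJO}:
\begin{itemize}
\item[(C1)] $Y$ is a Markov chain on $\cS=\{y_1<\dots<y_m\}\subset(0,\infty)$ with $Q$-matrix $Q=(q_{ij})$, independent of the Brownian motion in \eqref{sde}.
\item[(C2)] For every starting point, $dG=a(G)\,dW$ has a weakly unique nonexploding solution in $J$, and \eqref{sde} and (C1) determine the law of $(X,Y)$.
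\end{itemize}
We use the following representation from the proof of \cite[Proposition 2.4]{AJO}. If $Y$ is a $Q$-chain started at $y$, and $G$ is an independent solution started at $x$, then
\begin{equation}\label{rep}
(G\circ A,Y)\text{ has law }P_{x,y},\qquad\text{where }A_t=\int_0^tY_s^2\,ds.
\end{equation}
Moreover, $Y\circ A^{-1}$ is a chain with $Q$-matrix $(y_i^{-2}q_{ij})$.

Both our monotonicity theorems come from a statement about paths. Call a random time $\tau'$ a \emph{randomized stopping time} of a copy $\omega'=(X',Y')$ of the process if $P(\tau'\le t\mid\omega')$ is $\cF'_t$-measurable for every $t$. By right-continuity of the filtration, one may equally use the events $\{\tau'<t\}$.

\begin{definition}
We say that $y'$ is \emph{faster than $y$ at $x$} if the following holds for every finite stopping time $\tau$ under $P_{x,y}$. Some probability space carries $(X,Y)$ with law $P_{x,y}$, $(X',Y')$ with law $P_{x,y'}$, and a randomized stopping time $\tau'$ of $(X',Y')$ such that, with $\tau$ evaluated at $(X,Y)$,
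\[
\tau'\le\tau\quad\text{and}\quad X'_{\tau'}=X_\tau\qquad\text{a.s.}
\]
\end{definition}

The next lemma does not use (C1) or (C2). It is proved in the Appendix.

\begin{lemma}\label{transfer}
Let $y'$ be faster than $y$ at $x$. Suppose that the supremum defining $v(x,y)$ can be restricted to stopping times satisfying
\begin{equation}\label{early}
f(t,X_\tau)\ge f(\tau,X_\tau)\qquad\text{for all }t\le\tau.
\end{equation}
Then $v(x,y)\le v(x,y')$.
\end{lemma}

Condition \eqref{early} is automatic if $f$ decreases in $t$. For $f=e^{-qt}g$ with $q>0$ it holds when $g(X_\tau)\ge0$, so the lemma covers the technical condition of \cite{AJO}.

Our condition on the chain is the following.
\begin{itemize}
\item[(C3)] There are weights $w_1,\dots,w_m>0$ such that $w_iy_i^2$ decreases in $i$, $w_i(y_i^2-y_1^2)$ increases in $i$, and
\begin{equation}\label{mono}
w_i\sum_{l\ge k}q_{il}\le w_{i+1}\sum_{l\ge k}q_{i+1,l}\qquad\text{for all }i<m\text{ and }k\ne i+1.
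\end{equation}
\end{itemize}

\begin{theorem}\label{chain}
Assume \textup{(C1)--(C3)}. If $y\le y'$, then $y'$ is faster than $y$ at every $x$. In particular, $v(x,\cdot)$ is increasing whenever $f$ decreases in $t$.
\end{theorem}

\begin{remark}
The weights $w_i=y_i^{-2}$ always meet the first two requirements. With this choice \eqref{mono} is the condition of \cite{JO}, which every skip-free chain satisfies.
\end{remark}

\begin{proof}[Proof of Theorem \ref{chain}]
Take $\lambda>2\max_iw_i|q_{ii}|$ and put $\Pi=\mathrm{Id}+\lambda^{-1}(w_iq_{il})$. This is a stochastic matrix, and $\sum_{l\ge k}\Pi_{il}\le\sum_{l\ge k}\Pi_{i+1,l}$ for all $k$. For $k\ne i+1$ this is \eqref{mono}. For $k=i+1$ the two sides are separated by $1/2$.

Start $Z$ at $y$ and $Z'$ at $y'$. At each point of a Poisson process of rate $\lambda$, move both according to $\Pi$, by applying the quantile functions of their rows to one common uniform variable. Then $Z\le Z'$. Each is a Markov chain with $Q$-matrix $(w_iq_{il})$ in the filtration $(\cZ_u)$ of the marked Poisson process.

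Write $w(y_i)=w_i$ and define three clocks
\[
D_u=\int_0^uw(Z_r)\,dr,\qquad K_u=\int_0^uw(Z_r)Z_r^2\,dr,\qquad C_u=K_u-y_1^2D_u.
\]
Here and below, primed objects are built in the same way from $Z'$. All these clocks are increasing, and $D,K$ are homeomorphisms of $[0,\infty)$. The first two requirements in (C3) give
\begin{equation}\label{clocks}
K\ge K',\qquad C\le C'.
\end{equation}
The process $Y=Z\circ D^{-1}$ is a $Q$-chain. Its integrated variance is $A=K\circ D^{-1}$, with inverse $\Gamma=D\circ K^{-1}$. Fix $s\ge0$ and let $u=K^{-1}_s$, $u'=(K')^{-1}_s$. By \eqref{clocks} we have $u\le u'$, and hence
\begin{equation}\label{gam}
y_1^2\Gamma_s=s-C_u\ge s-C'_u\ge s-C'_{u'}=y_1^2\Gamma'_s.
\end{equation}

Let $G$ start at $x$, independently of $\cZ_\infty$, and put $X=G\circ A$, $X'=G\circ A'$. By \eqref{rep} the two pairs have the required laws. Given $\tau$, set $\tau'=\Gamma'_{A_\tau}$. Then $X'_{\tau'}=G_{A_\tau}=X_\tau$, and $\tau'\le\tau$ by \eqref{gam}.

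It remains to check that $\tau'$ is a randomized stopping time. Fix $t$ and consider the $(\cZ_u)$-stopping time $\nu=(D')^{-1}_t$. We have
\[
\{\tau'<t\}=\{\tau<\Gamma_{A'_t}\},\qquad \Gamma_{A'_t}=\Gamma_{K'_\nu}\le\Gamma_{K_\nu}=D_\nu.
\]
Up to a null set, this event is determined by the time $\Gamma_{A'_t}$ and the path of $(X,Y)$ until then. It is therefore determined by $\cZ_\nu$ and the stopped path $G_{\cdot\wedge A'_t}$. The latter is $\cF'_t$-measurable. For bounded $\cZ_\nu$-measurable $V$, the independence of $G$ and the strong Markov property of $Z'$ at $\nu$ give
\[
E[V\mid G,Y']=E[V\mid Y'_r,\ r\le t].
\]
Since $(G,Y')$ and $(X',Y')$ generate the same $\sigma$-algebra, a monotone class argument shows that $P(\tau'<t\mid X',Y')$ is $\cF'_t$-measurable.
\end{proof}

We turn to necessary conditions. They are forced already by the simplest problems considered in \cite{AJO}.

\begin{theorem}\label{necessary}
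Assume \textup{(C1)} with $m\ge3$, $J=\R$ and $a\equiv1$. Suppose that $v(0,\cdot)$ is increasing whenever $T<\infty$ and $f=e^{-qt}g$, with $q>0$ and $g\ge0$ bounded and continuous. Then
\begin{align}
&q_{i1}/(y_i^2-y_1^2)\quad\text{decreases in }i\in\{2,\dots,m\},\label{down}\\
&q_{im}/y_i^2\quad\text{increases in }i\in\{1,\dots,m-1\}.\label{up}
\end{align}
\end{theorem}

\begin{proof}
Letting $q\downarrow0$, adding constants and truncating, we see that $v(0,\cdot)$ is increasing for $f(t,x)=g(x)$ whenever $T<\infty$ and $g$ is continuous with at most exponential growth. We use only such gains.

\emph{Proof of \eqref{down}.} Take $T=1$ and $g(x)=-\cos(\theta x)\one(|x|\le\pi/(2\theta))$. Put $s=\theta^2/2$, and let $H$ be the first time $|X|=\pi/(2\theta)$. The function $g$ is convex on $[-\pi/(2\theta),\pi/(2\theta)]$ and takes its global maximum at the endpoints. So $H\wedge1$ is optimal. Now $G$ is a Brownian motion and $e^{sr}\cos(\theta G_r)$ is a martingale, so \eqref{rep} yields $v(0,y_i)=-E_{0,y_i}[e^{-sA_1}]$. Put
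\[
u_i(t)=E_{0,y_i}\exp\Bigl(-s\int_0^t(Y_r^2-y_1^2)\,dr\Bigr),\qquad d_i=y_i^2-y_1^2.
\]
Then $u_i(1)$ decreases in $i$ for every $s>0$. Conditioning on the first jump gives
\[
su_i(1)=se^{q_{ii}-sd_i}+\int_0^se^{(q_{ii}/s-d_i)r}\sum_{l\ne i}q_{il}\,u_l(1-r/s)\,dr.
\]
For fixed $r$ we have $u_l(1-r/s)\to e^{q_{11}}\one(l=1)$ as $s\to\infty$. By dominated convergence, $su_i(1)\to e^{q_{11}}q_{i1}/d_i$ for $i\ge2$. This proves \eqref{down}.

\emph{Proof of \eqref{up}.} We build a gain which is flat on $[-\eps,\eps]$ and rewards going further only in the top state. Fix $\delta\in(0,1)$ and $T>0$ with $e^{q_{mm}T}>1-\delta$. Let $\bar q=\max_{l<m}q_{lm}$, and for $\theta>0$ put
\begin{gather*}
\lambda=\tfrac12y_m^2\theta^2,\qquad\lambda'=\tfrac12y_{m-1}^2\theta^2,\qquad\theta'=\theta y_m/y_1,\qquad\kappa=\bar q/(\lambda-\lambda'),\\
k(t)=\kappa e^{-\lambda t}+(1-\kappa)e^{-\lambda T+\lambda'(T-t)},\qquad L=2\theta'k(0).
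\end{gather*}
Both $\kappa$ and $L$ tend to zero as $\theta\to\infty$. Fix $\theta$ so large that $\kappa\le1$ and
\begin{equation}\label{theta}
e^{q_{mm}T}(1-e^{-\lambda T})-Ly_m\sqrt T>1-\delta.
\end{equation}
On $[0,T]$ the function $k$ is decreasing, and
\begin{equation}\label{k}
e^{-\lambda T}\le k(t)\le e^{-\lambda t},\qquad \dot k+\lambda'k=-\bar qe^{-\lambda t},\qquad\dot k+\lambda k\ge0.
\end{equation}
For small $\eps>0$ write $z=(|x|-\eps)^+$ and $c_l=(q_{lm}+\delta)/y_l^2$. Define
\begin{align*}
g(x)&=e^{-\lambda T}(\cosh\theta z-1)-Lz,\\
\Phi_m(t,x)&=e^{-\lambda t}\cosh\theta z-Lz,\\
\Phi_l(t,x)&=k(t)(\cosh\theta z-e^{-\theta'z})-Lz+c_l(\eps^2-x^2)^+,\qquad l<m.
\end{align*}
By \eqref{k}, $g\le\Phi_l\le\Phi_m$ for all $l$ when $\eps$ is small.

Let $\mathcal L\Phi_l=\partial_t\Phi_l+\frac12y_l^2\partial_{xx}\Phi_l+\sum_nq_{ln}\Phi_n$. Since $\Phi_l\le\Phi_m$, the choice of $\lambda$ gives $\mathcal L\Phi_m\le0$ for $|x|\ne\eps$. Now let $l<m$. For $|x|<\eps$ we have
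\[
\mathcal L\Phi_l\le-y_l^2c_l+q_{lm}+O(\eps^2)=-\delta+O(\eps^2).
\]
For $|x|>\eps$, \eqref{k} gives
\[
\mathcal L\Phi_l\le(\dot k+\lambda'k+q_{lm}e^{-\lambda t})\cosh\theta z-(\dot k+\lambda k)e^{-\theta'z}\le0.
\]
At $x=\pm\eps$ the derivative $\partial_x\Phi_m$ jumps by $-L$, and $\partial_x\Phi_l$ jumps by $\theta'k(t)-L+2c_l\eps\le-L/2+2c_l\eps$. So for small $\eps$ the It\^o--Tanaka formula shows that $\Phi$, evaluated along $(t,X_t,Y_t)$, is a local supermartingale. It is bounded below, hence
\begin{equation}\label{upper}
v(0,y_j)\le\Phi_j(0,0)=\eps^2(q_{jm}+\delta)/y_j^2,\qquad j<m.
\end{equation}

For a lower bound, note that as $\eps,t\to0$,
\[
E_{\pm\eps,y_m}[g(X_{T-t})]\to E_{0,y_m}\bigl[e^{-\lambda T}(\cosh\theta X_T-1)-L|X_T|\bigr].
\]
Restricting the first term to the event that $Y$ does not jump, we see that the limit is at least the left-hand side of \eqref{theta}. So there is $t_0\in(0,T)$ such that $E_{\pm\eps,y_m}[g(X_{T-t})]\ge1-\delta$ for all $t\le t_0$ and all small $\eps$. Let $H$ now be the exit time of $X$ from $(-\eps,\eps)$. Stop at $T$ if $H\le t_0$ and $Y_H=y_m$. Otherwise stop at $H\wedge t_0$, where the gain is zero. This gives
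\[
v(0,y_i)\ge(1-\delta)P_{0,y_i}(H\le t_0,\ Y_H=y_m).
\]
The variable $A_H$ is the exit time of $G$ from $(-\eps,\eps)$. It has mean $\eps^2$ and second moment $O(\eps^4)$, and it is independent of the chain $Y\circ A^{-1}$. So for $i<m$,
\[
P_{0,y_i}(Y_H=y_m)=\eps^2q_{im}/y_i^2+O(\eps^4),\qquad P_{0,y_i}(H>t_0)\le P_{0,y_i}(A_H>y_1^2t_0)=O(\eps^4).
\]
For $i<j<m$, comparison with \eqref{upper} as $\eps\to0$ yields $(1-\delta)q_{im}/y_i^2\le(q_{jm}+\delta)/y_j^2$. Let $\delta\downarrow0$.
\end{proof}

Call a jump \emph{long} if it joins two states which are not neighbours.

\begin{corollary}\label{exact}
Let $m\ge3$. Suppose that $m=3$, or that all long jumps end in $y_1$, or that all long jumps end in $y_m$. Then the following are equivalent:
\begin{itemize}
\item[(i)] condition \textup{(C3)} holds;
\item[(ii)] $v(x,\cdot)$ is increasing for all $x$ and $T$, all $a$ satisfying \textup{(C2)}, and all $f$ decreasing in $t$;
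\item[(iii)] the monotonicity hypothesis of Theorem \ref{necessary} holds;
\item[(iv)] \eqref{down} and \eqref{up} hold.
\end{itemize}
\end{corollary}

\begin{proof}
Only (iv)$\Rightarrow$(i) remains. For $k\le i$, inequality \eqref{mono} reads $w_i\sum_{l<k}q_{il}\ge w_{i+1}\sum_{l<k}q_{i+1,l}$, which is trivial if there are no long jumps downwards. For $k\ge i+2$ it is trivial if there are no long jumps upwards.

If all long jumps end in $y_m$, take $w_i=y_i^{-2}$. The remaining inequalities then follow from \eqref{up}. In the other two cases take $w_i=(y_i^2-y_1^2)^{-1}$ for $i\ge2$, and $w_1=w_2y_2^2/y_1^2$. These weights meet the first two requirements in (C3), and the inequalities with $k\le i$ follow from \eqref{down}. For $m=3$ there is one more, $w_1q_{13}\le w_2q_{23}$, and this is \eqref{up}.
\end{proof}

\section{The diffusion case}\label{s3}

We now replace \eqref{sde} by the following more general conditions.
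\begin{itemize}
\item[(C1$'$)] The strong Markov process $(X,Y)$ has continuous paths. Under each $P_{x,y}$, $X$ is a local martingale with quadratic variation
\[
A_t=\int_0^t\sigma^2(X_s,Y_s)\,ds,
\]
where $\sigma\ge0$ is Borel and increasing in $y$.
\item[(C2$'$)] There is a relatively closed, possibly empty set $N\subseteq J\times\cS$ such that $(x,y')\in N$ implies $(x,y)\in N$ for all $y\le y'$ in $\cS$. If $\zeta$ is the entrance time of $N$, then almost surely $X$ is constant after $\zeta$, and $\sigma(X_t,Y_t)>0$ for Lebesgue-almost every $t<\zeta$.
\end{itemize}

\begin{remark}
The assumptions of \cite[Theorem 3.5]{AJO} imply these conditions with $\sigma(x,y)=|a(x)|y$ and $N=\{a=0\}\times\cS$. Indeed, they make $dG=a(G)\,dW$ well posed for every starting point. By the Engelbert--Schmidt theorem \cite[Theorem 5.5.7]{KS}, $\{a=0\}$ is then the closed set of points near which $a^{-2}$ is not integrable. By uniqueness, $G$ is absorbed in this set, and so is its time-change $X$.
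\end{remark}

Write $\omega=(X,Y)$, $\ell=A_\infty$ and $\Gamma_s=\inf\{t:A_t\ge s\}\wedge\zeta$. By (C2$'$), $\Gamma$ is continuous with values in $[0,\infty]$. It inverts $A$ on $[0,\ell)$ and equals $\zeta$ on $[\ell,\infty)$. A change of variables gives
\begin{equation}\label{Gamma}
\Gamma_s=\int_0^s\sigma^{-2}(X_{\Gamma_u},Y_{\Gamma_u})\,du,\qquad s\le\ell.
\end{equation}
Adjoin an independent Brownian motion $\beta$. Let $(\cG_s)$ be the usual augmentation of the filtration generated by $(\cF_{\Gamma_s})$ and $\beta$. As in the Dambis--Dubins--Schwarz theorem \cite[Section V.1]{RY},
\[
W_s=X_{\Gamma_s}+\beta_s-\beta_{s\wedge\ell}
\]
is a $(\cG_s)$-Brownian motion started at $x$, and $X=W\circ A$. (The limit $X_\infty$ exists when $\ell<\infty$.)

Carry out this construction under $P_{x,y}$ and, with primes, under $P_{x,y'}$. The two Brownian motions have the same law. By disintegration we can therefore realize $(\omega,\beta)$ and $(\omega',\beta')$ on one probability space so that $W=W'$ and the two pairs are conditionally independent given $W$. Let $(\cH_s)$ be the usual augmentation of $(\cG_s\vee\cG'_s)$. The next lemma is proved in the Appendix.

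\begin{lemma}\label{glue}
Let $\rho$ be an $(\cH_s)$-stopping time.
\begin{itemize}
\item[(i)] If $\rho$ is finite, then $\Gamma_\rho$ is a randomized stopping time of $\omega$.
\item[(ii)] On $\{\rho<\ell\}$, the conditional law of $\omega(\Gamma_\rho+\cdot)$ given $\cH_\rho$ is $P_{\omega(\Gamma_\rho)}$.
\end{itemize}
The same holds for the primed objects.
\end{lemma}

\begin{theorem}\label{diffusion}
Assume \textup{(C1$'$)} and \textup{(C2$'$)}. If $y\le y'$, then $y'$ is faster than $y$ at every $x$. In particular, $v(x,\cdot)$ is increasing whenever $f$ decreases in $t$.
\end{theorem}

\begin{proof}
Let $y<y'$ and use the coupling above. Consider the $(\cH_s)$-stopping time
\[
\rho=\inf\{s<\ell\wedge\ell':Y_{\Gamma_s}=Y'_{\Gamma'_s}\},\qquad\inf\varnothing=\infty.
\]
For $s<\rho\wedge\ell\wedge\ell'$ we have $X_{\Gamma_s}=W_s=X'_{\Gamma'_s}$ and, by continuity, $Y_{\Gamma_s}<Y'_{\Gamma'_s}$. So \eqref{Gamma} gives
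\begin{equation}\label{order}
\Gamma'_s\le\Gamma_s,\qquad s\le\rho\wedge\ell\wedge\ell'.
\end{equation}

We claim that $\ell\le\ell'$ on $\{\rho=\infty\}$. If instead $\ell'<\ell$, then $\zeta'=\Gamma'_{\ell'}\le\Gamma_{\ell'}<\zeta$. Thus $\zeta'$ is finite and $\omega'(\zeta')\in N$. The point $\omega(\Gamma_{\ell'})$ has the same first coordinate as $\omega'(\zeta')$, and its second coordinate is not larger. So it too lies in $N$, which contradicts $\Gamma_{\ell'}<\zeta$.

On $\{\rho<\infty\}$ we have $\rho<\ell\wedge\ell'$ and $\omega(\Gamma_\rho)=\omega'(\Gamma'_\rho)$. On this event, let $\bar\omega$ be the path which follows $\omega$ until $\Gamma_\rho$ and continues with $\omega'(\Gamma'_\rho+\cdot)$. On $\{\rho=\infty\}$ let $\bar\omega=\omega$. The initial piece is $\cH_\rho$-measurable. By Lemma \ref{glue}(ii), the old and new continuations have the same conditional law given $\cH_\rho$. Hence $\bar\omega$ has law $P_{x,y}$.

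Mark functionals of $\bar\omega$ with a bar. On $\{\rho<\infty\}$ we have $\bar\ell=\ell'$, while $\bar\Gamma_s=\Gamma_s$ for $s\le\rho$ and $\bar\Gamma_s=\Gamma_\rho+\Gamma'_s-\Gamma'_\rho$ for $s\ge\rho$. Together with \eqref{order} and the claim, this shows that in all cases
\begin{equation}\label{bar}
\bar X=W\circ\bar A,\qquad\bar\ell\le\ell',\qquad\Gamma'_s\le\bar\Gamma_s\quad\text{for }s\le\bar\ell.
\end{equation}
It also shows that $\bar\Gamma_s$ and $\bar\omega(\cdot\wedge\bar\Gamma_s)$ are $\cH_s$-measurable.

Let $\tau$ be a finite stopping time, evaluated at $\bar\omega$, and put $\pi=\bar A_\tau\le\bar\ell$. Then
\[
\{\pi<s\}=\{\tau<\bar\Gamma_s\}\cup\{\bar A_{\bar\Gamma_s}<s\}\in\cH_s,
\]
so $\pi$ is a finite $(\cH_s)$-stopping time. By Lemma \ref{glue}(i), $\tau'=\Gamma'_\pi$ is a randomized stopping time of $\omega'$. Finally, \eqref{bar} gives $\tau'\le\bar\Gamma_\pi\le\tau$ and $X'_{\tau'}=W_\pi=\bar X_\tau$.
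\end{proof}

\section{The gain function}\label{s4}

Let $T<\infty$ and let $f$ be continuous on $[0,T]\times J$, but not necessarily decreasing in $t$. The value of the problem with zero volatility is the continuous function
\[
f^*(t,x)=\max_{t\le s\le T}f(s,x).
\]
Put $U=\{f^*>f\}$ and $U_t=\{x:(t,x)\in U\}$. The set $U$ is relatively open, and $U_T=\varnothing$. We introduce the condition:
\begin{itemize}
\item[(C4)] For each $t$, the function $f^*(t,\cdot)$ is convex on every interval contained in $U_t$.
\end{itemize}
We also need the integrability condition
\begin{equation}\label{D}
\{f^*(\tau,X_\tau):\tau\le T\}\text{ is uniformly integrable under each }P_{x,y}.
\end{equation}
It holds if $f$ is bounded, or if $f$ grows at most linearly and $X$ is a martingale.

\begin{proposition}\label{envelope}
If $X$ is a continuous local martingale and \textup{(C4)} and \eqref{D} hold, then $v$ does not change when $f$ is replaced by $f^*$.
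\end{proposition}

\begin{proof}
On a rectangle contained in $U$, $f^*$ does not depend on $t$. Indeed, if $t<t'$ and $f^*(t,x)>f^*(t',x)$, then the maximum defining $f^*(t,x)$ is attained at some $s\in[t,t')$, and $(s,x)\notin U$.

Let $d(z)$ be half the distance, in the maximum norm, from $z$ to $([0,T]\times\R)\setminus U$. Given $\tau_0=\tau\le T$, write $z_n=(\tau_n,X_{\tau_n})$. Let $\tau_{n+1}$ be the first $t\ge\tau_n$ at which $(t,X_t)$ has distance $d(z_n)$ from $z_n$. Since $U_T=\varnothing$, we have $\tau_{n+1}\le T$.

If $z_n\notin U$, then $z_{n+1}=z_n$. Otherwise the step takes place in a rectangle in $U$, on which $f^*$ is a convex function of $x$ alone. The increments of $X$ during the step are bounded, so $X_{\tau_{n+1}}-X_{\tau_n}$ has conditional mean zero. The conditional Jensen inequality gives $Ef^*(z_{n+1})\ge Ef^*(z_n)$.

The $\tau_n$ increase to a stopping time $\hat\tau\le T$, and $z_n\to\hat z=(\hat\tau,X_{\hat\tau})$. Since $d(z_n)=|z_{n+1}-z_n|\to0$, we have $\hat z\notin U$. By \eqref{D},
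\[
Ef(\hat z)=Ef^*(\hat z)\ge Ef^*(\tau,X_\tau).
\]
As $f\le f^*$, the two values agree.
\end{proof}

\begin{theorem}\label{gain}
Let $T<\infty$ and let $f$ be continuous.
\begin{itemize}
\item[(i)] If \textup{(C4)} holds, then $v(x,\cdot)$ is increasing in every model of Theorem \ref{chain} or \ref{diffusion} which satisfies \eqref{D}.
\item[(ii)] Let $a$ be Lipschitz on $\R$, positive on $J$ and zero at the finite endpoints of $J$. Let $|f(t,x)|\le c(1+|x|^p)$ for some $c,p>0$. Denote by $v^y(t,x)$ the value of the problem started at time $t$, for \eqref{sde} with constant volatility $Y\equiv y$. Then $v^y(t,x)$ is increasing in $y>0$ for all $(t,x)$ if and only if \textup{(C4)} holds.
\end{itemize}
\end{theorem}

\begin{remark}
Thus a gain function whose value is monotone in a constant volatility has a monotone value in all the stochastic volatility models above, subject only to \eqref{D}.
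\end{remark}

\begin{proof}[Proof of Theorem \ref{gain}]
Part (i) follows from Proposition \ref{envelope}, because $f^*$ decreases in $t$.

In (ii), $X$ stays in $J$ and $\sup_{s\le T}|X_s|$ has all moments. So sufficiency follows from (i), applied to $f(t+\cdot,\cdot)$.

For necessity, the usual stability estimates for Lipschitz equations show that
\[
v^y(t,x)=\sup_{\tau\le T-t}E_{x,y}[f(t+\tau,X_\tau)]
\]
is continuous in $(t,x)$ and tends to $f^*(t,x)$ as $y\downarrow0$. By \cite[Section 2]{PS}, the process $v^y(t+s,X_s)$ is a supermartingale, and a martingale up to the first entry into $\{v^y=f\}$.

Monotonicity in $y$ gives $v^y\ge f^*\ge f$. By the supermartingale property, $v^y$ is therefore also the value for the gain $f^*$. Since $f^*$ decreases in $t$ and $X$ is time-homogeneous, $v^y$ decreases in $t$.

Let $[x_1,x_2]\subset U_t$. Choose $h>0$ such that $[t,t+h]\times[x_1,x_2]$ lies in $U$, and hence in $\{v^y>f\}$. Let $H$ be the exit time of $X$ from $(x_1,x_2)$, which is finite. For $x\in[x_1,x_2]$,
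\[
v^y(t,x)=E_{x,y}\bigl[v^y(t+(H\wedge h),X_{H\wedge h})\bigr]\le E_{x,y}[v^y(t,X_{H\wedge h})].
\]
By the Markov property we may replace $h$ by $nh$ in the last expression. Letting $n\to\infty$ gives $v^y(t,x)\le E_{x,y}[v^y(t,X_H)]$. The right-hand side is the chord of $v^y(t,\cdot)$ over $[x_1,x_2]$. So $v^y(t,\cdot)$ is convex on every interval in $U_t$, and so is its limit $f^*(t,\cdot)$.
\end{proof}

\section{Application to option pricing}\label{s5}

Let $J=(0,\infty)$ or $J=\R$, let $q,\mu\in\R$, and take
\begin{equation}\label{opt}
f(t,x)=e^{-qt}g(e^{\mu t}x)
\end{equation}
with $g$ continuous. If $a(x)=x$, then $S_t=e^{\mu t}X_t$ solves $dS=\mu S\,dt+SY\,dB$, and $v$ is the price of the American option with pay-off $g(S)$. The two value functions of \cite{AJO} are the cases $\mu=0$ and $\mu=q$. To allow kinks, we state our condition with test functions, as in the theory of viscosity solutions.
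\begin{itemize}
\item[(C5)] If a $C^2$ function $\psi$ satisfies $\psi\ge g$ near $z$, $\psi(z)=g(z)$ and $\psi''(z)<0$, then $\mu z\psi'(z)\le qg(z)$.
\end{itemize}

\begin{theorem}\label{payoff}
For \eqref{opt} and any $T\in(0,\infty)$, conditions \textup{(C4)} and \textup{(C5)} are equivalent. Consequently:
\begin{itemize}
\item[(i)] Under \textup{(C5)}, $v(x,\cdot)$ is increasing for $T<\infty$ in every model of Theorem \ref{chain} or \ref{diffusion} which satisfies \eqref{D}. If \eqref{D} holds for all finite horizons and $g\ge0$, the same is true for $T=\infty$.
\item[(ii)] If $g$ has polynomial growth on $(0,\infty)$ and violates \textup{(C5)}, then for some initial price and some finite maturity the Black--Scholes price of the American option is not increasing in the volatility.
\end{itemize}
\end{theorem}

\begin{remark}
(i) For $g\in C^2$, (C5) says that at every $z$ either $g''(z)\ge0$ or $\mu zg'(z)\le qg(z)$. Convexity asks for the first alternative everywhere. For $\mu=q>0$, Ekstr\"om's condition asks for the second everywhere.

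(ii) Let $\mu=q>0$ and $0<L<K_1<K_2$. The pay-off
\[
g(x)=\min\{(K_1-x)^+,L\}+(x-K_2)^+
\]
is neither convex nor monotone, and it violates Ekstr\"om's condition. It satisfies (C5), because a strictly concave $\psi$ can touch it from above only at $K_1-L$, where $\psi'\le0$.

(iii) Let $\mu=0$ and $q>0$. For $t<T$ we have $U_t=\{g<0\}$, and $f^*=e^{-qT}g$ there. So on finite horizons the exact replacement for the assumption $g\ge0$ in \cite[Remark 2.6(iii)]{AJO} is that $g$ be convex on every interval on which it is negative.
\end{remark}

\begin{proof}[Proof of Theorem \ref{payoff}]
Suppose that (C4) fails. Then $f^*(t,\cdot)$ exceeds its chord somewhere on an interval $[x_1,x_2]\subset U_t$. So there is a quadratic $p$ with $p''<0$ which equals $f^*(t,\cdot)$ at $x_1$ and $x_2$ and is smaller at some point in between. The maximum of $f(s,x)-p(x)$ over $[t,T]\times[x_1,x_2]$ is positive, so it is not attained at $x\in\{x_1,x_2\}$. It is not attained at $s=t$ either, because $f<f^*$ there. By compactness, the same two statements on the location of the maximum hold for $f(s,x)-p(x)-\eps s$ when $\eps>0$ is small.

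Let this last function take its maximum $c$ at $(s_0,x_0)$, and put $z=e^{\mu s_0}x_0$. The function
\[
\psi(u)=e^{qs_0}\bigl(p(e^{-\mu s_0}u)+\eps s_0+c\bigr)
\]
touches $g$ from above at $z$, and $\psi''<0$. Since $s_0>t$, the derivative of
\[
s\mapsto e^{-qs}g(z)-p(e^{-\mu s}z)-\eps s
\]
at $s_0$ is nonnegative. This reads $\mu z\psi'(z)\ge qg(z)+\eps e^{qs_0}$, so (C5) fails.

Conversely, let $\psi$ violate (C5) at $z$. Put $\Psi(s,x)=e^{-qs}\psi(e^{\mu s}x)$ and $x_0=e^{-\mu T}z$. Near $(T,x_0)$ we have $f\le\Psi$ and $\partial_s\Psi>0$. Fix $t<T$ close to $T$. Then $f^*(t,x)\le\Psi(T,x)$ for $x$ near $x_0$, with equality at $x_0$. Also $f(t,x_0)<\Psi(T,x_0)$, so $x_0\in U_t$. As $\partial_{xx}\Psi(T,x_0)<0$, the function $f^*(t,\cdot)$ is not convex near $x_0$, and (C4) fails.

For finite $T$, assertions (i) and (ii) now follow from Theorem \ref{gain}. In (ii) we use that, for $a(x)=x$, the problem started at $(t,x)$ is $e^{-qt}$ times the problem with initial price $e^{\mu t}x$ and maturity $T-t$. If $g\ge0$, Fatou's lemma shows that the finite horizon values increase to the perpetual one, which completes (i).
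\end{proof}

\section{Examples}\label{s6}

\textit{Three regimes.} Let $(y_1^2,y_2^2,y_3^2)=(3,4,5)$, $q_{13}=0$ and $q_{21}=1$. The result of \cite{AJO} applies if $q_{31}=0$, and that of \cite{JO} if $q_{31}\le5/4$. By Corollary \ref{exact} the exact range is $q_{31}\le2$.

Next let $q_{13}=q_{23}>0$ and $q_{31}=0$. This chain is stochastically monotone, so two copies can be kept in order at all calendar times. Yet \eqref{three} fails. An ordering of the volatilities in calendar time, which is the intuition offered in \cite[Remark 2.6(iv)]{AJO}, is therefore not sufficient.

\medskip
\textit{The Hull and White model.} Let $dX=X\sqrt V\,dB$ and $dV=2\eta V\,dB^Y+\kappa V\,dt$. Conditions (C1$'$) and (C2$'$) hold for $Y=\sqrt V$, $J=(0,\infty)$ and $N=\varnothing$, whatever $\kappa$ and the correlation are. The restriction $\kappa\ge2\eta^2$ of \cite{AJO} is not needed.

\medskip
\textit{The Heston model.} Now let $dV=2\eta\sqrt V\,dB^Y+\kappa(\lambda-V)\,dt$ with $\eta,\kappa,\lambda>0$. For $t>0$, $V_t$ has a scaled noncentral chi-square law with no atom at zero. So (C2$'$) holds with $\cS=[0,\infty)$ and $N=\varnothing$. Theorems \ref{diffusion} and \ref{payoff} apply for every correlation in $[-1,1]$. They need neither the Feller condition of \cite{AJO} nor the convexity of \cite{LT}.

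\medskip
\textit{Volatility which changes sign.} Let $dX=XY\,dB$ and $dY=-\kappa Y\,dt+\eta\,dB^Y$, with $\eta>0$ and any correlation. The pair $(X,-Y)$ solves the same system driven by $(-B,-B^Y)$. Hence $(X,|Y|)$ is strong Markov in the filtration of $(X,Y)$. Stopping times of that filtration are then randomized stopping times of $(X,|Y|)$, so the two filtrations give the same value. By Theorem \ref{diffusion}, for $f$ decreasing in $t$, the value is an increasing function of $|y|$.

\medskip
\textit{Sequential testing.} One observes $dY=b_\Theta(Y)\,dt+s(Y)\,dB$, where $\Theta\in\{0,1\}$ is unknown. As in \cite{EP}, the coefficients are continuous, $s>0$, and $\varrho=|b_1-b_0|/s>0$. We assume that $Y$ does not explode under either hypothesis. Both equations are then well posed in law, and the likelihood ratio is a positive continuous multiplicative functional of $Y$. So, if $X$ is the posterior probability of $\{\Theta=1\}$, the pair $(X,Y)$ is a continuous strong Markov process on $(0,1)\times\R$. Here $X$ is a martingale with $\sigma(x,y)=x(1-x)\varrho(y)$.

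For error costs $c_0,c_1>0$, the Bayes risk is $-v$, with $T=\infty$ and
\[
f(t,x)=-t-\min\{c_1x,c_0(1-x)\}.
\]
If $\varrho$ is increasing, Theorem \ref{diffusion} shows that the continuation set $\{x:v(x,y)>f(0,x)\}$ grows with $y$. If $\varrho$ is decreasing, the same argument applied to $-Y$ shows that it shrinks. In both cases the stopping boundaries are monotone. This is the conclusion of \cite[Theorem 2]{EP}, without its hypothesis of pathwise uniqueness.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{transfer}]
Let $\tau\le T$ satisfy \eqref{early}, and let $\tau'$ be as in the definition of ``faster''. Then $f(\tau,X_\tau)\le f(\tau',X'_{\tau'})$. Let $F_t$ be an increasing right-continuous version of $P(\tau'\le t\mid\omega')$. It is adapted, so for $u\in(0,1)$ the time $\tau_u=\inf\{t:F_t>u\}$ is a finite stopping time with $\tau_u\le T$. Given $\omega'$, the map $u\mapsto\tau_u$ is a quantile function of $\tau'$. Hence
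\[
E[f(\tau',X'_{\tau'})]=\int_0^1E[f(\tau_u,X'_{\tau_u})]\,du\le v(x,y').
\]
Take the supremum over $\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{glue}]
Let $\xi$ be a bounded measurable function of $\omega$, and let $M_t=E[\xi\mid\cF_t]$, $t\in[0,\infty]$, be right-continuous. Let $V$ and $V'$ be bounded and measurable with respect to $\cG_s$ and $\cG'_s$, respectively. Conditional independence gives $E[V'\mid\omega,\beta]=E[V'\mid W]$. As $W$ is a $(\cG'_s)$-Brownian motion, this variable depends only on $(W_u)_{u\le s}$, so it is $\cG_s$-measurable. Also $E[\xi\mid\cG_s]=M_{\Gamma_s}$, because $\beta$ is independent of $\omega$. Therefore
\[
E[\xi VV']=E\bigl[\xi V\,E[V'\mid W]\bigr]=E\bigl[M_{\Gamma_s}V\,E[V'\mid W]\bigr]=E[M_{\Gamma_s}VV'].
\]
By right-continuity, $E[\xi\mid\cH_s]=M_{\Gamma_s}$. Optional stopping then gives
\begin{equation}\tag{A.1}\label{A1}
E[\xi\mid\cH_\rho]=M_{\Gamma_\rho}\qquad\text{on }\{\rho<\infty\}.
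\end{equation}

(i) If $E[\xi\mid\cF_t]=0$, then $M$ vanishes on $[0,t]$. Since $\{\Gamma_\rho\le t\}\in\cH_\rho$, \eqref{A1} yields $E[\xi\one(\Gamma_\rho\le t)]=0$. As this holds for all such $\xi$, the variable $P(\Gamma_\rho\le t\mid\omega)$ is $\cF_t$-measurable.

(ii) Let $R_t(\omega)$ be a bounded measurable process, with $(\cF_t)$-optional projection ${}^oR$. Then
\[
E[R_{\Gamma_\rho}\mid\cH_\rho]={}^oR_{\Gamma_\rho}\qquad\text{on }\{\rho<\ell\}.
\]
For $R_t=h(t)\xi$ this is \eqref{A1}, and the general case follows by the monotone class theorem. Take $R_t=\Phi(\omega(t+\cdot))$ for a bounded Borel functional $\Phi$. The strong Markov property says that ${}^oR_t=E_{\omega(t)}[\Phi]$, which proves (ii).

The construction is symmetric, so both assertions also hold for the primed objects.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABZ} Acciaio, B., Backhoff-Veraguas, J. and Zalashko, A. (2020). Causal optimal transport and its links to enlargement of filtrations and continuous-time stochastic optimization. \textit{Stochastic Process. Appl.} \textbf{130} 2918--2953.

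\bibitem{AJO} Assing, S., Jacka, S. and Ocejo, A. (2014). Monotonicity of the value function for a two-dimensional optimal stopping problem. \textit{Ann. Appl. Probab.} \textbf{24} 1554--1584.

\bibitem{E} Ekstr\"om, E. (2004). Properties of American option prices. \textit{Stochastic Process. Appl.} \textbf{114} 265--278.

\bibitem{EP} Ernst, P. A. and Peskir, G. (2024). The Gapeev--Shiryaev conjecture. arXiv:2405.01685.

\bibitem{H} Hobson, D. (2010). Comparison results for stochastic volatility models via coupling. \textit{Finance Stoch.} \textbf{14} 129--152.

\bibitem{JO} Jacka, S. D. and Ocejo, A. (2018). On the regularity of American options with regime-switching uncertainty. \textit{Stochastic Process. Appl.} \textbf{128} 803--818. arXiv:1309.1404.

\bibitem{JT} Janson, S. and Tysk, J. (2003). Volatility time and properties of option prices. \textit{Ann. Appl. Probab.} \textbf{13} 890--913.

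\bibitem{KS} Karatzas, I. and Shreve, S. E. (1991). \textit{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, New York.

\bibitem{LT} Lamberton, D. and Terenzi, G. (2019). Properties of the American price function in the Heston-type models. arXiv:1904.01653.

\bibitem{PS} Peskir, G. and Shiryaev, A. (2006). \textit{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser, Basel.

\bibitem{RY} Revuz, D. and Yor, M. (1999). \textit{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, Berlin.

\bibitem{T} Touzi, N. (1999). American options exercise boundary when the volatility changes randomly. \textit{Appl. Math. Optim.} \textbf{39} 411--422.

\bibitem{YW} Yamada, T. and Watanabe, S. (1971). On the uniqueness of solutions of stochastic differential equations. \textit{J. Math. Kyoto Univ.} \textbf{11} 155--167.

\end{thebibliography}
\end{document}
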